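\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}
\newmdenv[hidealllines=true,backgroundcolor=gray!20]{highlight}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Lossless Online Rounding of Two-Choice Matchings\\(by Throwing Darts)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional bipartite matchings can be rounded without loss offline, but in general not online. Buchbinder, Naor and Wajc (SODA'23) found a non-convex condition, called soundness, under which two-choice fractional algorithms can be rounded online with every edge marginal preserved. Their proof maintains an FKG-like inequality over all sets of offline nodes. A separate argument gives polynomial running time when the condition is always tight.

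\smallskip
We give a short proof of their theorem from first principles. Each offline node owns a deterministic, growing union of intervals, and is matched as soon as this set contains one of a sequence of independent random points. The induction over sets of nodes is replaced by a rule on how the intervals of \emph{two} nodes may overlap.

\smallskip
The resulting algorithm needs polynomially many arithmetic operations on every sound input, tight or not. The FKG-like inequality plays no part in the proof, and follows from it in a few lines.
\end{abstract}

\section{Introduction}

Many allocation systems must commit to each decision before they see the next request. The standard model for them is the online bipartite matching problem of Karp, Vazirani and Vazirani~\cite{KVV}. One side of a graph is known in advance, and each node of the other side must be matched or discarded when it arrives.

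\smallskip
An appealing way to attack such problems is to compute a fractional matching online and to round it on the fly. Unfortunately, as Devanur, Jain and Kleinberg~\cite{DJK} observed, the second step cannot always preserve the value of the first. Buchbinder, Naor and Wajc~\cite{BNW} showed that for fractional algorithms that use two neighbors per arrival, one extra inequality removes this obstacle. From this they derived an optimal semi-OCS (a form of online correlated selection), and a sharp bound on the randomness needed to beat deterministic matching algorithms.

\subsection{A Question About Pairs}

The extra inequality of~\cite{BNW} concerns two offline nodes at a time, but the proof that it suffices concerns all of them at once. At each arrival, the rounding algorithm solves a nonlinear program whose input includes the probability that two given nodes are both free. A five-case induction then shows that the probability of a set of nodes being free stays log-submodular \cite[Appendix~B]{BNW}. To compute the required pair probabilities efficiently, the authors restrict to inputs where the inequality is tight. For these they prove a second invariant over all sets, and a further induction reduces it to pairs \cite[Section~3 and Appendix~D]{BNW}. This suggests the following question.

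\begin{quote}
\centering\emph{Can lossless online rounding be derived from an invariant about pairs alone?}
\end{quote}

\subsection{Our Contributions}

We show that it can, and that one invariant yields both losslessness and efficiency.

\head{The setting.}
The offline nodes are $[n]$, and online node $t$ arrives at time $t=1,2,\dots$. A fractional algorithm then fixes values $x_{i,t}\ge0$ on the edges of $t$, keeping the total at every node at most one. Let $x_i^{(t)}:=\sum_{s<t}x_{i,s}$ and $P_t:=\{i\mid x_{i,t}>0\}$. The algorithm is \emph{two-choice} if $|P_t|\le2$ for all $t$.

\begin{highlight}
\begin{Def}[\cite{BNW}]
A two-choice algorithm is \emph{sound} if at all times $t$,
\begin{equation}\label{eq:sound}
\sum_{i\in P_t}x_{i,t}\le 1-\prod_{i\in P_t}x_i^{(t)},
\end{equation}
and \emph{maximal} if equality always holds.
\end{Def}
\end{highlight}

\head{A short proof of lossless rounding.}
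We prove the following.

\begin{highlight}
\begin{thm}\label{thm:main}
For every sound two-choice algorithm $\calA$ with output $\vec x$, some randomized online algorithm computes a matching $\calM$ with
\[
\Pr[(i,t)\in\calM]=x_{i,t}\qquad\text{for every edge }(i,t).
\]
The rounding spends $O(t)$ arithmetic operations on arrival $t$, whether or not $\calA$ is maximal.
\end{thm}
\end{highlight}

This is the main theorem of~\cite{BNW}, with the maximality assumption removed from its running-time clause. The proof occupies Sections~\ref{sec:prelims}--\ref{sec:analysis} and uses no earlier results. For maximal $\calA$, Appendix~\ref{app:bits} adds that the running time remains polynomial when bit operations are counted.

\subsection{Overview of the Technique}

\noindent\textbf{Why pairs seem insufficient.}
Suppose $P_t=\{1,2\}$. The right side of~\eqref{eq:sound} is the probability that at least one of these nodes is free, were they independent. As in~\cite{BNW}, we therefore want any two offline nodes to be negatively correlated. However, the joint law of nodes $1$ and $k$ after time $t$ depends on the joint law of $1$, $2$ and $k$ before it. This is what drives earlier inductions to sets of all sizes.

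\head{Darts and regions.}
We throw one random dart into each unit cell of the real line. Each offline node owns a deterministic region of the line, and is free exactly when its region contains no dart. Every probability we need is then an explicit product over cells. Two nodes are negatively correlated if their regions are disjoint. They are also negatively correlated if their regions together cover a cell, since then they are never both free.

\head{Borrowing from the right.}
Arrival $t$ gives disjoint parts of the new cell to nodes $1$ and $2$. If this cell is too small for their needs, they divide all of it, and each also copies part of the other's old region. Copying causes no conflict: a dart that node $1$ finds there shows that node $2$ is already matched. The key point is to copy \emph{from right to left}. Overlaps between two regions will always lie to the left of a cell that they jointly cover. So a node that inherits an overlap with a third node also inherits the covered cell that makes this overlap harmless.

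\subsection{Related Work}

\noindent\textbf{Lossless Rounding.}
The soundness condition, the lossless rounding theorem, and the plan of proving it through negative correlation are due to~\cite{BNW}. We know of no other proof of the full theorem. The observation that for maximal inputs two nodes are either independent or never both free is also theirs. Our overlap rule extends this dichotomy to non-maximal inputs.

\head{Two-Way Selection.}
Online correlated selection was introduced by Fahrbach et al.~\cite{FHTZ}. Gao et al.~\cite{Gao} give a short induction, over pairs of disjoint sets, proving negative correlation for two-way sampling without replacement. Bhangale, Chakraborty and Harsha~\cite{BCH} treat the unbiased case by tracing the earlier choices that are forced when a node stays free. Their argument is the closest precursor of our product structure. The processes in both works select a free node whenever they can, which in our terms means copying entire regions, and they do not realize arbitrary sound marginals. Partial copying, and the order in which it is done, are what we add.

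\head{General Online Rounding.}
Without restrictions on $\vec x$, one can still retain a constant fraction of each marginal~\cite{NSW,HLRV}; see also the survey~\cite{HTW}. Random points on a line also drive the correlated clocks of Huang et al.~\cite{HPYZ}. There each offline node has its own independent process, whereas our nodes share a single one.

\section{Preliminaries}\label{sec:prelims}

As in~\cite{BNW}, the input and $\vec x$ do not depend on the random choices of the rounding. Outside Appendix~\ref{app:bits}, an arithmetic operation, a comparison, or a uniform sample costs one unit of time.

When $t$ is fixed, we write $q_i:=1-x_i^{(t)}$ and $q_i':=q_i-x_{i,t}$, and call the nodes of $P_t$ by the names $1$ and $2$. If $|P_t|<2$, we complete the pair with fresh dummy nodes, which have $q_i=q_i'=1$. Thus $0\le q_i'\le q_i\le1$ and $q_i>0$ for $i=1,2$, and
\begin{equation}\label{eq:soundq}
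q_1q_2\le q_1'+q_2'.
\end{equation}
Indeed, this is a rearrangement of~\eqref{eq:sound} if $|P_t|=2$, and is trivial if a dummy is present.

\head{Darts.}
The \emph{cells} are the intervals $C_s:=(s-1,s]$ for $s=1,2,\dots$. The \emph{darts} are independent points $U_1,U_2,\dots$, with $U_s$ uniform in $C_s$. A \emph{region} is a finite union of intervals $(a,b]$ with $0\le a<b<\infty$. It is \emph{hit} if it contains a dart, and \emph{missed} otherwise. Writing $|\cdot|$ for length, a region $A$ is missed with probability
\[
p(A):=\prod_s\bigl(1-|A\cap C_s|\bigr).
\]
We let $A^{>\tau}:=A\cap(\tau,\infty)$. The whole proof rests on the next definition and two observations about it.

\begin{Def}
Regions $A$ and $B$ are \emph{compatible} if every point of $A\cap B$ lies to the left of some cell contained in $A\cup B$.
\end{Def}

\begin{obs}\label{obs:neg}
If $A$ and $B$ are compatible, then $p(A\cup B)\le p(A)\,p(B)$.
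\end{obs}
\begin{proof}
If they intersect, then $A\cup B$ contains a cell, so $p(A\cup B)=0$. If they are disjoint, apply $1-a-b\le(1-a)(1-b)$ in each cell.
\end{proof}

\begin{obs}\label{obs:borrow}
If $A$ and $B$ are each compatible with $D$, then so is $A\cup B^{>\tau}$, for every $\tau$.
\end{obs}
\begin{proof}
A point of $A\cap D$ lies to the left of a cell in $A\cup D$. A point of $B^{>\tau}\cap D$ lies to the left of a cell in $B\cup D$. The latter cell is to the right of $\tau$, so it is contained in $B^{>\tau}\cup D$.
\end{proof}

\section{Lossless Online Rounding with Darts}\label{sec:rounding}

In this section we present the algorithm and prove Theorem~\ref{thm:main}.

\subsection{The Algorithm and its Two Invariants}

Each offline node $i$ owns a region $A_i$, which is initially empty. Before each arrival $t$, the regions satisfy
\begin{align}
&A_i\subseteq(0,t-1]\quad\text{and}\quad p(A_i)=1-x_i^{(t)} &&\text{for all }i,\label{inv:mass}\\
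&A_i\text{ and }A_k\text{ are compatible} &&\text{for all }i\ne k.\label{inv:comp}
\end{align}
Algorithm~\ref{alg:darts} gives the update. In it, $i$ ranges over $\{1,2\}$. The choices in Lines~\ref{line:lambda} and~\ref{line:tau} are made by any deterministic rule, so the regions depend on $\vec x$ but not on the darts.

\begin{algorithm}[H]
\caption{Rounding with Darts}\label{alg:darts}
\begin{algorithmic}[1]
\For{each arrival $t$, with pair $\{1,2\}$}
  \If{$q_1'/q_1+q_2'/q_2>1$} \Comment{light step}
    \State $\lambda_i\gets q_i'/q_i$ and $B_i\gets A_i$
  \Else \Comment{heavy step}
    \State pick $\lambda_i\in\bigl[\,q_i'/q_i,\ q_i'/(q_1q_2)\,\bigr]$ with $\lambda_1+\lambda_2=1$ \label{line:lambda}
    \State pick $\tau_i\in[0,t-1]$ so that $B_i:=A_i\cup A_{3-i}^{>\tau_i}$ has $\lambda_i\,p(B_i)=q_i'$ \label{line:tau}
  \EndIf
  \State $J_1\gets(t-1,\,t-\lambda_1]$ and $J_2\gets(t-1+\lambda_2,\,t]$ \Comment{$|J_i|=1-\lambda_i$}
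  \State $A_i'\gets B_i\cup J_i$
  \State throw dart $U_t$, and match $t$ to $i$ if $A_i$ is missed and $A_i'$ is hit \label{line:match}
  \State $A_i\gets A_i'$
\EndFor
\end{algorithmic}
\end{algorithm}

In both kinds of step, $\lambda_1,\lambda_2\in[0,1]$ and $\lambda_1+\lambda_2\ge1$. Hence $J_1$ and $J_2$ are disjoint (possibly empty) parts of $C_t$. In a heavy step they partition $C_t$.

\begin{lem}\label{lem:inv}
Algorithm~\ref{alg:darts} is well defined and maintains Invariants~\eqref{inv:mass} and~\eqref{inv:comp}.
\end{lem}
\begin{proof}
Empty regions satisfy both invariants at time $1$. Suppose that they hold before arrival $t$.

\head{The choices exist.}
In a heavy step, the left endpoints of the two ranges in Line~\ref{line:lambda} sum to at most one. By~\eqref{eq:soundq}, the right endpoints sum to at least one. So suitable $\lambda_1,\lambda_2$ exist. The function $g_i(\tau):=\lambda_i\,p(A_i\cup A_{3-i}^{>\tau})$ is continuous, and by the invariants and Observation~\ref{obs:neg},
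\[
g_i(0)=\lambda_i\,p(A_1\cup A_2)\ \le\ \lambda_iq_1q_2\ \le\ q_i'\ \le\ \lambda_iq_i=g_i(t-1).
\]
So $g_i(\tau_i)=q_i'$ for some $\tau_i\in[0,t-1]$.

\head{Invariant~\eqref{inv:mass}.}
Since $B_i\subseteq(0,t-1]$ and $J_i\subseteq C_t$, we have $A_i'\subseteq(0,t]$ and $p(A_i')=\lambda_i\,p(B_i)=q_i'$.

\head{Invariant~\eqref{inv:comp}.}
Let $i\in\{1,2\}$ and $k\notin\{1,2\}$. Then $B_i$ is compatible with $A_k$, by Observation~\ref{obs:borrow}. So is $A_i'$, because $J_i$ is disjoint from $A_k$. It remains to consider the pair $\{1,2\}$. A light step leaves the intersection of their regions unchanged, and can only enlarge the union. After a heavy step, the union contains $C_t$ and the intersection lies to the left of $C_t$.
\end{proof}

\subsection{Losslessness and Running Time}\label{sec:analysis}

The next two lemmas complete the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:lossless}
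Algorithm~\ref{alg:darts} outputs a matching $\calM$, and $\Pr[(i,t)\in\calM]=x_{i,t}$ for every edge $(i,t)$.
\end{lem}
\begin{proof}
Regions only grow, so an offline node is matched at most once, namely when its region is first hit. If $t$ were matched to both $1$ and $2$, then $A_1\cup A_2$, which contains $B_1$ and $B_2$, would be missed. This would force $U_t\in J_1\cap J_2=\emptyset$. So $\calM$ is a matching. A dummy has $p(A_i')=1$, so its region stays empty and it is never matched. Finally, for $i\in P_t$ the inclusion $A_i\subseteq A_i'$ gives
\[
\Pr[(i,t)\in\calM]=p(A_i)-p(A_i')=q_i-q_i'=x_{i,t},
\]
and for $i\notin P_t$ both sides are zero.
\end{proof}

\begin{lem}\label{lem:time}
Algorithm~\ref{alg:darts} can process arrival $t$ with $O(t)$ operations.
\end{lem}
\begin{proof}
Store each region as a sorted list of disjoint intervals, cut at the integers. Each arrival creates $O(1)$ new endpoints, so every list has length $O(t)$. Merging two lists, computing the factors of $p$, and testing for a hit thus take $O(t)$ operations. To find $\tau_i$, scan the intervals of $A_{3-i}\setminus A_i$ from right to left for as long as $g_i>q_i'$. Along one such interval, a single factor of $g_i$, currently positive, decreases linearly. So $O(1)$ operations either update $g_i$ past the interval or solve $g_i(\tau)=q_i'$ within it.
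\end{proof}

\subsection{An Example and a Refinement}

\noindent\textbf{A non-maximal step.}
Let the first arrival give $\frac12$ to each of nodes $a,b$, and the second give $\frac12$ to each of $c,d$. Then $A_a=(0,\frac12]$ and $A_c=(1,\frac32]$. Let the third arrival give $\frac13$ to each of $a,c$. This step is heavy, and the choice $\lambda_1=\lambda_2=\frac12$ yields
\[
A_a'=(0,\tfrac12]\cup(\tfrac76,\tfrac32]\cup(2,\tfrac52],
\qquad
A_c'=(\tfrac16,\tfrac12]\cup(1,\tfrac32]\cup(\tfrac52,3].
\]
Each region is missed with probability $\frac12\cdot\frac23\cdot\frac12=\frac16$, as required. The two regions overlap, but only to the left of the cell $(2,3]$, which they cover.

\head{Stronger negative correlation.}
The FKG-like inequality that is the inductive hypothesis in~\cite{BNW} also holds for our algorithm. Fix a time, and let $F_K$ be the event that all nodes of $K$ are free.

\begin{cor}
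If $I\subseteq K\subseteq[n]\setminus\{i\}$ and $\Pr[F_K]>0$, then $\Pr[F_{\{i\}}\mid F_K]\le\Pr[F_{\{i\}}\mid F_I]$.
\end{cor}
\begin{proof}
Let $A_K:=\bigcup_{k\in K}A_k$. If $A_i$ meets $A_K$, the left side is zero by~\eqref{inv:comp}. Otherwise it equals
\[
\frac{p(A_i\cup A_K)}{p(A_K)}=\prod_s\left(1-\frac{|A_i\cap C_s|}{1-|A_K\cap C_s|}\right).
\]
The same formula holds for $I$, and replacing $K$ by $I$ can only increase these nonnegative factors.
\end{proof}

\section{Conclusion and Open Questions}

Once the event that a node is free is kept in product form, lossless rounding of sound two-choice algorithms needs only a deterministic condition on pairs of regions. Two questions remain. First, for non-maximal inputs we bound the number of arithmetic operations, but not the bit length of the thresholds $\tau_i$. Can these always be kept short? Second, the direct analogue of~\eqref{eq:sound} does not suffice for three choices~\cite{BNW}. Do regions suggest a useful condition that does?

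\appendix
\section{Maximal Inputs: Counting Bit Operations}\label{app:bits}

This appendix shows that for maximal inputs, polynomial time does not depend on unit-cost arithmetic. One shortcut makes all the thresholds trivial, and turns Algorithm~\ref{alg:darts} into the algorithm that~\cite{BNW} use for this case.

Call two nodes \emph{exclusive} if their regions together contain a cell. At most one of two such nodes is free. Whenever $P_t$ is an exclusive pair, we \emph{split} the arrival: we pass it to Algorithm~\ref{alg:darts} as two consecutive single-choice arrivals, with values $x_{1,t}$ and $x_{2,t}$. The new input is still sound and does not depend on the darts, so Lemma~\ref{lem:lossless} applies to it. At most one of the two copies is matched. Hence the modified algorithm also rounds every sound input losslessly.

\begin{lem}
On a maximal input, the modified algorithm can be run with $O(n)$ operations on a graph on $[n]$ and at most two coin tosses per arrival. Each coin has bias $q_i'/q_i$ or $q_i'/(q_1q_2)$.
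\end{lem}
\begin{proof}
Call the intervals $J_i$ \emph{pieces}. We maintain that every region is a union of whole pieces, and that a cell with two nonempty pieces is partitioned by them. Let the graph $H$ join two nodes if their regions meet a common cell. Adjacent nodes are exclusive: either they share a piece, and~\eqref{inv:comp} applies, or they hold complementary pieces. Conversely, exclusive nodes with $q_1,q_2>0$ are adjacent, since neither region contains a whole cell. So $H$ tells us which arrivals to split.

In a single-choice step, the dummy has $q_2=1$ and its region stays empty. So $\lambda_1=q_1'/q_1$ and $A_1'=A_1\cup J_1$. Node $1$, if free, is matched with probability $1-\lambda_1$, and $H$ does not change.

In an unsplit two-choice step, $A_1$ and $A_2$ meet no common cell. With maximality, this gives $p(A_1\cup A_2)=q_1q_2=q_1'+q_2'$. Hence the step is heavy, and we may take $\lambda_i=q_i'/(q_1q_2)$ and $\tau_i=0$, so that $A_i'=A_1\cup A_2\cup J_i$. If exactly one of the two nodes is free, it is matched. If both are free, node $1$ is matched with probability $\lambda_2$, and node $2$ otherwise. In $H$, the two nodes acquire each other's neighbors, and become adjacent if $\lambda_1,\lambda_2>0$.

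Both steps preserve the stated structure. Both can be executed from $H$, the set of free nodes and the numbers $q_i,q_i'$, so neither regions nor darts need to be stored.
\end{proof}

In particular, for rational $\vec x$, every number used has bit length polynomial in that of $\vec x$.

\begin{thebibliography}{10}

\bibitem{BCH}
A.~Bhangale, A.~Chakraborty, and P.~Harsha.
\newblock Optimal online bipartite matching in degree-2 graphs.
\newblock In \emph{ISAAC}, 2025. arXiv:2511.16025.

\bibitem{BNW}
N.~Buchbinder, J.~Naor, and D.~Wajc.
\newblock Lossless online rounding for online bipartite matching (despite its impossibility).
\newblock In \emph{SODA}, 2023. arXiv:2106.04863.

\bibitem{DJK}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
\newblock Randomized primal-dual analysis of RANKING for online bipartite matching.
\newblock In \emph{SODA}, pages 101--107, 2013.

\bibitem{FHTZ}
M.~Fahrbach, Z.~Huang, R.~Tao, and M.~Zadimoghaddam.
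\newblock Edge-weighted online bipartite matching.
\newblock In \emph{FOCS}, pages 412--423, 2020.

\bibitem{Gao}
R.~Gao, Z.~He, Z.~Huang, Z.~Nie, B.~Yuan, and Y.~Zhong.
\newblock Improved online correlated selection.
\newblock In \emph{FOCS}, pages 1265--1276, 2021. arXiv:2106.04224.

\bibitem{HLRV}
D.~G. Harris, G.~Z. Li, N.~Raju, and R.~Valieva.
\newblock The Dirichlet mechanism for rounding with strong negative correlation, with applications.
\newblock arXiv:2605.25078, 2026.

\bibitem{HPYZ}
Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao.
\newblock Online correlated exponential clocks.
\newblock arXiv:2611.11133, 2026.

\bibitem{HTW}
Z.~Huang, Z.~G. Tang, and D.~Wajc.
\newblock Online matching: A brief survey.
\newblock arXiv:2407.05381, 2024.

\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
\newblock An optimal algorithm for on-line bipartite matching.
\newblock In \emph{STOC}, pages 352--358, 1990.

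\bibitem{NSW}
J.~Naor, A.~Srinivasan, and D.~Wajc.
\newblock Online dependent rounding schemes for bipartite matchings, with applications.
\newblock In \emph{SODA}, 2025. arXiv:2301.08680.

\end{thebibliography}
\end{document}
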